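\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\named}[2]{\medskip\noindent\textbf{#1:} \textsl{#2}\medskip}

\begin{document}

\title[Sharp reverse Minkowski inequalities over $\F$]{Sharp reverse Minkowski
inequalities for binary codes and Ising ferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A binary counterpart of the sharp reverse Minkowski conjecture is proved in every
dimension. It concerns the law of any collection of parities in any Ising
ferromagnet, and covers in particular weight enumerators of linear codes and heat
kernels of Cayley graphs of $\F^n$. Once the masses of all subspaces are bounded,
independent spins are shown to maximize both the mass at every lower temperature
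and the sum of the squared weights. An optimal comparison theorem for random walks
follows, as does a Freiman--Ruzsa theorem for ferromagnets with the best exponent,
$1.841\ldots$ The conjecture for Euclidean lattices is not settled here: it is
reduced to the validity of the second inequality for theta constants of order two.
\end{abstract}

\maketitle

\section{Introduction}

A reverse Minkowski theorem says that a lattice without dense sublattices has few
short vectors. The first theorem of this kind, conjectured by Dadush, is due to
Regev and Stephens-Davidowitz \cite{RS}, who also asked for its sharp form: does
$\Z^n$ have the largest Gaussian mass, at every scale, among the lattices of
covolume one whose sublattices all have covolume at least one? Letwin, Reis and
Rothvoss \cite{LRR} have since approached the general bound through log-concave
measures. The sharp inequality has been established for special families, such as
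integral unimodular lattices of rank at most $32$ \cite{K1}, lattices built from
binary self-dual codes \cite{K2}, and extremal unimodular lattices \cite{SDS}.

In this paper we solve a binary version of the problem. The lattice becomes a
vector space $V$ over $\F$, the Gaussian becomes the distribution $\mu$ of a
$V$-valued linear observable of a ferromagnet, and $\Z^n$ becomes a system of $n$
independent spins. Write $\mu_t$ for the distribution at $t$ times the inverse
temperature. In their simplest form, our results say that if
\begin{equation}
\mu(C)\le(1+a)^{\dim C}\mu(0)\quad\text{for all subspaces }C\subseteq V ,
\label{eq:hyp}
\end{equation}
where $0\le a\le1$ and $\dim V=n$, then
\begin{equation}
\frac{\mu_t(V)}{\mu_t(0)}\le(1+a^t)^n\quad(t\ge1),
\qquad
\sum_{x\in V}\frac{\mu(x)^2}{\mu(0)^2}\le(1+a^2)^n .
\label{eq:intro}
\end{equation}
Both bounds are attained for all $n$ and $a$. They do not involve the number of
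spins, which may be far larger than $n$, and $V$ has no preferred basis.

Several earlier results are close to these. For $n=1$ the first bound is the Ising
analogue of classical inequalities for reliability functions \cite{MS,BEM}. For the
weight enumerator of a code, Finner's inequality \cite{Fi} gives a bound of the
same shape from a hypothesis on the supports of subcodes, i.e.\ from information at
infinite temperature. The second bound is related to Marton's conjecture, proved by
Gowers, Green, Manners and Tao \cite{GGMT} and sharpened by Liao \cite{Li}. Their
theorems apply to all distributions, with constants that are not known to be
optimal. Ours is exact, but it does not extend to all distributions, or even to all
positive definite ones. We are not aware of an earlier proof of either bound in
Eq.\eqref{eq:intro} for general $n$.

Section \ref{sec:polygon} introduces the canonical polygon of a ferromagnet and the
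induction on which both proofs rest. In Section \ref{sec:cooling} the first bound is
obtained from a second order differential inequality. Section \ref{sec:examples}
collects some examples, and Section \ref{sec:collision} derives the second bound
from the convexity of an explicit cone. Section \ref{sec:mixing} draws the
consequences for random walks and for distributions of small doubling. An appendix
shows that the second bound, if it held for one further family of measures, would
imply the conjecture of \cite{RS}. We have not been able to prove it for that
family.

\section{The canonical polygon}\label{sec:polygon}

Let $V$ and $W$ be finite dimensional vector spaces over $\F$, with
$\dim V=n\ge1$. A \textit{ferromagnet} over $V$ consists of a linear map
$\pi:W\to V$, linear forms $\xi_1,\dots,\xi_m$ on $W$, and couplings
$J_1,\dots,J_m\ge0$. Regarding the values of the $\xi_j$ as the real numbers $0$ and
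$1$, we put
\begin{equation}
H(y)=\sum_{j=1}^mJ_j\,\xi_j(y),\qquad
\mu_t(x)=\sum_{y\in\pi^{-1}(x)}e^{-tH(y)},\qquad \mu=\mu_1 .
\label{eq:ferro}
\end{equation}
We write $\mu(A)=\sum_{x\in A}\mu(x)$ and $\|\mu\|^2=\sum_{x}\mu(x)^2$. A coupling
$J_j=0$ may be deleted. We also allow $J_j=\infty$, which means deleting the
coupling and replacing $W$ by $\ker\xi_j$. The measure $\mu$ is continuous in
$J_j\in[0,\infty]$, and always $\mu(0)\ge1$.

Up to normalization, $\mu$ is the joint law of $n$ products of spins in an Ising
model with arbitrary ferromagnetic many-body interactions. If $W=V$ is a linear
code, $\pi$ is the identity, the $\xi_j$ are the coordinates and all couplings are
equal, then $\mu_t(V)$ is the weight enumerator.

For $S\subseteq\{1,\dots,m\}$ let $U_S=\bigcap_{j\in S}\ker\xi_j$ and
$w(S)=\prod_{j\in S}(1-e^{-J_j})\prod_{j\notin S}e^{-J_j}$. Then
$e^{-H}=\sum_Sw(S)1_{U_S}$, so $\mu$ is a nonnegative combination of indicator
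functions of subspaces. In particular $\mu(x)\le\mu(0)$. We shall also need the
following form of the Griffiths--Kelly--Sherman inequality \cite{KS}: for subspaces
$A,B\subseteq V$,
\begin{equation}
\mu(A)\,\mu(B)\le\mu(A\cap B)\,\mu(A+B).
\label{eq:gks}
\end{equation}
To check it we may assume that $\pi$ is the identity, because
$\pi^{-1}A+\pi^{-1}B\subseteq\pi^{-1}(A+B)$. Then $\mu(A)=\sum_Sw(S)|A\cap U_S|$,
while $w(S)w(T)=w(S\cup T)w(S\cap T)$ and
\[
|A\cap U_S|\,|B\cap U_T|\le|A\cap B\cap U_{S\cup T}|\,|(A+B)\cap U_{S\cap T}| .
\]
Eq.\eqref{eq:gks} now follows from the four functions theorem \cite{AD}, by which
nonnegative set functions with $f_1(S)f_2(T)\le f_3(S\cup T)f_4(S\cap T)$ satisfy
$\sum f_1\sum f_2\le\sum f_3\sum f_4$. Taking for $A$ and $B$ two distinct lines, one
gets
\begin{equation}
\mu(x)\,\mu(x')\le\mu(0)\,\mu(x+x').
\label{eq:gks2}
\end{equation}

Following the construction of Stuhler and Grayson for lattices \cite{St,Gr}, we
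define the \textit{canonical polygon} of $\mu$ as the least concave function on
$[0,n]$ lying above all the points
\[
\bigl(\dim C,\ \log(\mu(C)/\mu(0))\bigr),\qquad C\subseteq V .
\]
Each of its vertices is one of these points. Since $\mu(C)\le\mu(V)$ and
$\mu(C)\le|C|\mu(0)$, its slopes $s_1\ge\dots\ge s_n$ on the successive unit
intervals lie in $[0,\log2]$. We write
\begin{equation}
s_i=\log(1+a_i),\qquad 1\ge a_1\ge\dots\ge a_n\ge0,
\label{eq:act}
\end{equation}
and call the $a_i$ the \textit{activities} of $\mu$. These definitions make sense
for every nonzero function $\mu\ge0$ that is maximal at the origin.
Eq.\eqref{eq:hyp} says precisely that $a_1\le a$.

Call a subspace \textit{proper} if it differs from $0$ and $V$. We say that $\mu$ is
\textit{semistable} if its polygon is a straight line, and \textit{stable} if no
proper subspace lies on the polygon. Stability implies semistability. The former is
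an open condition on the couplings, and the latter is a closed one.

A subspace $C$ gives rise to two smaller ferromagnets. The restriction $\mu_C$ to
$C$ is obtained by replacing $W$ with $\pi^{-1}C$, and the image $\mu^C$ on $V/C$ by
composing $\pi$ with the quotient map. Note that $\mu^C(0)=\mu(C)$. Suppose that $C$
is proper, has dimension $k$, and lies on the polygon. Then the polygons of $\mu_C$
and $\mu^C$ lie below the two corresponding parts of the polygon of $\mu$, and have
the same endpoints as these parts. Their slopes are therefore majorized by
$(s_1,\dots,s_k)$ and $(s_{k+1},\dots,s_n)$ respectively, and Karamata's inequality
gives
\begin{equation}
\sum_iF(s_i(\mu_C))+\sum_iF(s_i(\mu^C))\le\sum_iF(s_i(\mu))
\label{eq:karamata}
\end{equation}
for every convex function $F$ on $[0,\log2]$.

Our induction combines splitting at the boundary of the stable region, as used for
lattices in \cite{SW,RS}, with the variation of one coupling at a time, as in
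\cite{MS}.

\named{Reduction principle}{a property holds for all ferromagnets, provided that}

\begin{enumerate}
\item \textsl{it holds when there are no couplings;}
\item \textsl{it passes from $\mu_C$ and $\mu^C$ to $\mu$ whenever $C$ is a proper
subspace lying on the polygon;}
\item \textsl{if one coupling ranges over a closed subinterval of $[0,\infty]$ on
which the ferromagnet is semistable, and the property holds at both ends, then it
holds throughout.}
\end{enumerate}

\begin{proof}
We use induction on $n$ and, for fixed $n$, on the number of couplings. Ferromagnets
that are not stable are covered by (2), and those without couplings by (1). Consider
a stable one with $0<J_m<\infty$. Let $[J_-,J_+]$ be the closure of the largest
interval around $J_m$ on which it remains stable. It is semistable on all of
$[J_-,J_+]$. At each end, either the coupling is $0$ or $\infty$ and can be deleted,
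or the ferromagnet is not stable. Hence the property holds at both ends, and (3)
applies.
\end{proof}

In case (1), $\mu$ is a multiple of the indicator function of $\pi(W)$. It has
$\dim\pi(W)$ activities equal to $1$, and the others are $0$.

\section{The cooling inequality and its differential form}\label{sec:cooling}

Let $\av{\,\cdot\,}_C$ denote the average over $\pi^{-1}C$ with weight $e^{-H}$, and
set
\begin{equation}
\psi=\log\frac{\mu(V)}{\mu(0)},\qquad
I=-\frac{d}{dt}\log\frac{\mu_t(V)}{\mu_t(0)}\bigg|_{t=1}=\av{H}_V-\av{H}_0 .
\label{eq:Idef}
\end{equation}
Since $Je^{-J}\to0$ as $J\to\infty$, the quantity $I$ is continuous in each coupling
on $[0,\infty]$. For a single spin of activity $a=e^s-1$ it equals
\[
\Phi(s)=\frac{a}{1+a}\log\frac1a ,
\]
with $\Phi(0)=0$. Writing $\Lambda=\log(1/a)/(1+a)$, one finds
\begin{equation}
\Phi'(s)=\Lambda-1,\qquad\Phi''(s)=-\Lambda-\frac1a .
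\label{eq:Phi}
\end{equation}
Thus $\Phi$ is concave on $[0,\log2]$, and it vanishes at both ends.

\named{Energy inequality}{every ferromagnet satisfies $I\ge\sum_{i=1}^n\Phi(s_i)$.}

\begin{proof}
Condition (1) of the reduction principle reads $0\ge0$. Condition (2) follows from
$I(\mu)=I(\mu_C)+I(\mu^C)$ and from Eq.\eqref{eq:karamata} with $F=-\Phi$. For (3) we
may assume $\pi\ne0$. Write $H=H'+J\xi$, where $J$ is the coupling that varies. On
the interval in question all activities have a common value $a$, depending on $J$
and positive for finite $J$, with $(1+a)^n=e^\psi$. We have to show that
\[
D=I-n\,\Phi(\psi/n)
\]
attains its minimum at an end of the interval.

Put
\[
P=\av{\xi}_V,\qquad Q=\av{\xi}_0,\qquad\delta=P-Q,\qquad\gamma=1-P-Q .
\]
We first claim that
\begin{equation}
0\le\delta\le\gamma\,\min\bigl(1,e^\psi-1\bigr).
\label{eq:delta}
\end{equation}
Consider the ferromagnet $\nu$ over $V\times\F$ given by the map $(\pi,\xi)$. For
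$e=0,1$ let $A_e=\nu(0,e)$ and $B_e=\sum_{x\ne0}\nu(x,e)$, and let $A=A_0+A_1$,
$B=B_0+B_1$. Then $B/A=e^\psi-1$, and
\[
\delta=\frac{A_0B_1-A_1B_0}{A(A+B)},\qquad
\gamma=\frac{A(A_0-A_1)+A_0B_0-A_1B_1}{A(A+B)} .
\]
Eq.\eqref{eq:gks} for the subspaces $V\times0$ and $0\times\F$ gives
$A_1B_0\le A_0B_1$, that is $\delta\ge0$. The law of $\xi$ is maximal at $0$, so
$P\le1/2$, that is $\delta\le\gamma$. Finally, Eq.\eqref{eq:gks2} gives
$\nu(0,1)\nu(x,1)\le\nu(0,0)\nu(x,0)$ for $x\neq0$, and hence $A_1B_1\le A_0B_0$.
Using this twice,
\[
A(A+B)\,\delta\le B(A_0-A_1)\le B(A+B)\,\gamma ,
\]
which completes the proof of Eq.\eqref{eq:delta}.

Now let $\partial=-d/dJ$, and introduce the operator
\[
\mathcal M=\partial^2-(1-2P)\,\partial .
\]
We have $\partial P=P(1-P)$ and $\partial Q=Q(1-Q)$, so that $\partial\psi=\delta$ and
$\partial\delta=\gamma\delta$. Let $f$ be any of the forms $\xi_j$, including $\xi$
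itself. Then $c_V=\partial\av{f}_V$ and $c_0=\partial\av{f}_0$ are the covariances of
$f$ with $\xi$ in the two ensembles. They are nonnegative, by Eq.\eqref{eq:gks} for
$\ker f$ and $\ker\xi$ inside $W$ and $\ker\pi$ respectively. The conditional
averages of $f$ given $\xi$ do not depend on $J$, so $c_V$ is a constant multiple of
$P(1-P)$ and $c_0$ is a constant multiple of $Q(1-Q)$. Therefore
\[
\mathcal M\av{f}_V=0,\qquad\mathcal M\av{f}_0=2\delta\,c_0\ge0 .
\]
It follows that $\mathcal M(\av{H'}_V-\av{H'}_0)\le0$ and $\mathcal M\delta\le0$. The
remaining part of $I$ is $J\delta$. As $1-2P=\gamma-\delta$,
\[
\mathcal M(J\delta)=J\mathcal M\delta-2\gamma\delta+(\gamma-\delta)\delta
\le-\gamma\delta-\delta^2 .
\]
Also $\mathcal M\psi=\delta^2$, whence
$\mathcal M\bigl(n\Phi(\psi/n)\bigr)=(\Phi'+\Phi''/n)\,\delta^2$. Taking
Eqs.\eqref{eq:Phi} and \eqref{eq:delta} into account, we arrive at
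\begin{equation}
\mathcal MD\le\delta^2\left\{\frac1{na}-\frac{n-1}{n}\,\Lambda
-\max\left(1,\frac1{(1+a)^n-1}\right)\right\}.
\label{eq:MD}
\end{equation}

The expression in braces is never positive. This is clear if $n=1$ or $na\ge1$, so
let $n\ge2$ and $a<1/n$. From $\binom nk\le n\bigl(\frac{n-1}2\bigr)^{k-1}$ we get
$(1+a)^n-1\le na/\bigl(1-\frac{n-1}2a\bigr)$, that is
\[
\frac1{na}-\frac1{(1+a)^n-1}\le\frac{n-1}{2n} .
\]
Since $\Lambda$ decreases with $a$ and exceeds $1/2$ at $a=0.45$, this settles the
range $a\le0.45$. In the remaining case $n=2$ and $0.45<a<0.5$. There
$\Lambda>0.46$, and the first two terms in the braces add up to less than
$1.12-0.23<1$.

Thus $\mathcal MD\le0$ in the interior of the interval. Multiplying by a positive
integrating factor, we see that $D$ cannot first decrease and then increase. Being
continuous on the closed interval, it attains its minimum at an end.
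\end{proof}

Integration with respect to the temperature gives our first main result.

\named{Cooling inequality}{for every ferromagnet with activities $a_1,\dots,a_n$
and every real $t\ge1$,
\begin{equation}
\frac{\mu_t(V)}{\mu_t(0)}\le\prod_{i=1}^n\bigl(1+a_i^{\,t}\bigr).
\label{eq:cooling}
\end{equation}}

\begin{proof}
We may again assume $\pi\neq0$. The largest slope
\[
\sigma(t)=\max_{C\ne0}\frac1{\dim C}\log\frac{\mu_t(C)}{\mu_t(0)}
\]
is a positive, locally Lipschitz function of $t$. If $C$ attains the maximum, then
the restriction of $\mu_t$ to $C$ is semistable with slope $\sigma(t)$. The energy
inequality for this restriction, whose Hamiltonian is $tH$, shows that
$t\sigma'\le-\Phi(\sigma)$ wherever $\sigma$ is differentiable. In terms of
$\alpha=e^\sigma-1$ this reads $t(\log\alpha)'\le\log\alpha$. Hence
$t^{-1}\log\alpha(t)$ is nonincreasing, and $\alpha(t)\le a_1^{\,t}$. This proves
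Eq.\eqref{eq:cooling} when $\mu$ is semistable.

Otherwise some proper subspace $C$ lies on the polygon of $\mu$, and the left-hand
side of Eq.\eqref{eq:cooling} is the product of those for $\mu_C$ and $\mu^C$. The
function $F(s)=\log(1+a^t)$, with $a=e^s-1$, is convex, because
\begin{equation}
F'(s)=t\left(1-\frac{1-a^{t-1}}{1+a^t}\right)
\label{eq:Fconvex}
\end{equation}
is nondecreasing. Eq.\eqref{eq:karamata} and induction on $n$ finish the proof.
\end{proof}

\section{Simple examples}\label{sec:examples}

The basic example is the product measure $\mu(x)=\prod_ia_i^{x_i}$ on $\F^n$, with
$1\ge a_1\ge\dots\ge a_n\ge0$. A subspace of dimension $k$ projects bijectively onto
some $k$ coordinates, so its mass is at most $\prod_{i\le k}(1+a_i)$, and this value
is attained. The activities are therefore the $a_i$ themselves, and
Eq.\eqref{eq:cooling} is an equality for all $t$. Thus the cooling inequality is
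optimal for every prescribed polygon.

For $n=1$ the observable is a single product of spins. If $M(t)$ is its expectation
at inverse temperature $t$, then $\mu_t(1)/\mu_t(0)=(1-M)/(1+M)$. In this case
Eq.\eqref{eq:cooling} says that $t^{-1}\operatorname{artanh}M(t)$ is nondecreasing.

For $n=2$ take the even weight code of length three, for which $\mu=(1,u,u,u)$ with
$0<u<1$. It is stable, with activity given by $(1+a)^2=1+3u$. At $t=2$ the difference
between the two sides of Eq.\eqref{eq:cooling} is
\[
(1+a^2)^2-(1+3u^2)=\tfrac23\,a^2(1-a)^2 .
\]

When $\pi$ is injective, as it is for codes, we have $\mu_t=\mu^t$. In general,
restricting Eq.\eqref{eq:cooling} to a line only gives
$\mu_t(x)/\mu_t(0)\le(\mu(x)/\mu(0))^t$. A bound for $\|\mu\|^2$ is therefore stronger
than the case $t=2$ of the cooling inequality, and we turn to it next.

\section{The collision inequality}\label{sec:collision}

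As a function of one variable $e^{-J_j}$, the measure $\mu$ moves along a straight
line in $\R^V$. Condition (3) of the reduction principle will thus be automatic for
any inequality that defines a convex set. Let $\mathcal K$ be the set of all
$f\in\R^V$ such that $f(0)>0$ and, for some $a\in[0,1]$,
\begin{equation}
f(V)=(1+a)^nf(0),\qquad\|f\|^2\le(1+a^2)^nf(0)^2 .
\label{eq:cone}
\end{equation}

\named{Convexity lemma}{$\mathcal K$ is a convex cone.}

\begin{proof}
For $n=1$ it is the cone $0\le f(1)\le f(0)$ without its apex, so let $n\ge2$.
Identify $\R^V$ with $(\R^2)^{\otimes n}$, and consider the curve of unit vectors
\[
\Gamma(\phi)=(\cos\phi,\sin\phi)^{\otimes n},\qquad0\le\phi\le\pi/4 .
\]
Its ends are the point mass at $0$ and a constant function. Let $\Pi$ be the plane
they span, and let $f^\perp$ denote the component of $f$ orthogonal to $\Pi$. Put
\[
x=\av{\Gamma,\Gamma(0)}=\cos^n\phi,\qquad
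y=\av{\Gamma,\Gamma(\tfrac\pi4)}=\cos^n(\tfrac\pi4-\phi),\qquad
z=\|\Gamma^\perp\| .
\]
With $a=\tan\phi$, Eq.\eqref{eq:cone} says that $f$ has the same projection on $\Pi$
as $\lambda\Gamma(\phi)$ for some $\lambda>0$, and that $\|f^\perp\|\le\lambda z(\phi)$.
It is enough to show that $\lambda z$ is a concave function of
$(\lambda x,\lambda y)$, or equivalently that $z/x$ is a concave function of $u=y/x$.

Let $0<\phi<\pi/4$. Then $z>0$, because $\Gamma$ is not constant on
$V\setminus\{0\}$. Put $b=\tan(\frac\pi4-\phi)$. We have
\[
x'=-nax,\quad x''=\bigl(n(n-1)a^2-n\bigr)x,\qquad
y'=nby,\quad y''=\bigl(n(n-1)b^2-n\bigr)y .
\]
Hence $u'>0$, and both $x$ and $y$ are annihilated by
\begin{equation}
\mathcal L=\frac{d^2}{d\phi^2}+(n-1)(a-b)\frac{d}{d\phi}+n-n(n-1)ab .
\label{eq:L}
\end{equation}
Consequently $\mathcal Lz=x\,u'^2\,d^2(z/x)/du^2$, and we must prove that
$\mathcal Lz\le0$.

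Since $\mathcal Lx=\mathcal Ly=0$, the vector $\mathcal L\Gamma$ is orthogonal to
$\Pi$. Differentiating $z^2=\|\Gamma^\perp\|^2$ twice therefore gives
\[
z\,\mathcal Lz=\av{\Gamma,\mathcal L\Gamma}+d^2,\qquad
d^2=\|\Gamma'^{\perp}\|^2-z'^2 ,
\]
and $d$ is the distance from $\Gamma'$ to $\Pi+\R\Gamma$. From
$\av{\Gamma,\Gamma'}=0$ and $\av{\Gamma,\Gamma''}=-\|\Gamma'\|^2=-n$ we obtain
$\av{\Gamma,\mathcal L\Gamma}=-n(n-1)ab$. On the other hand, $d$ is at most the
distance from $\Gamma'$ to the span of $\Gamma$ and $\Gamma(0)$, so that
\[
d^2\le n-\frac{x'^2}{1-x^2}=n-\frac{n^2a^2}{(1+a^2)^n-1}
\le n\bigl(1-(1+a^2)^{1-n}\bigr)\le n(n-1)a^2 .
\]
Using $\Gamma(\pi/4)$ in place of $\Gamma(0)$ gives $d^2\le n(n-1)b^2$ in the same
way. Thus $d^2\le n(n-1)ab$, and $\mathcal Lz\le0$.
\end{proof}

\named{Collision inequality}{every ferromagnet satisfies
\begin{equation}
\|\mu\|^2\le\mu(0)^2\prod_{i=1}^n\bigl(1+a_i^2\bigr).
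\label{eq:collision}
\end{equation}}

\begin{proof}
We verify the three conditions of the reduction principle. Without couplings there
is equality. For (2), note that $\mu\otimes\mu$ is a ferromagnet over $V\times V$,
and apply Eq.\eqref{eq:gks} to the diagonal and to $C\times C$. Their intersection is
the diagonal of $C\times C$, and their sum consists of the pairs that are congruent
modulo $C$. Hence
\[
\|\mu\|^2\mu(C)^2\le\|\mu_C\|^2\|\mu^C\|^2,\qquad\text{i.e.}\qquad
\frac{\|\mu\|}{\mu(0)}\le\frac{\|\mu_C\|}{\mu_C(0)}\cdot\frac{\|\mu^C\|}{\mu^C(0)} .
\]
Now use Eq.\eqref{eq:karamata} with $F(s)=\log(1+a^2)$, which is convex by
Eq.\eqref{eq:Fconvex}. For (3), a semistable ferromagnet satisfies
Eq.\eqref{eq:collision} exactly when it belongs to $\mathcal K$. Since $\mu$ is an
affine function of $e^{-J}$, the convexity lemma applies.
\end{proof}

Product measures again give equality, and both bounds in Eq.\eqref{eq:intro} are now
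proved. It is useful to restate Eq.\eqref{eq:collision} as the existence of a heavy
subspace. Given $a\in[0,1]$, let $k$ be the number of activities greater than $a$.
The polygon has a vertex or an endpoint at $k$, so some subspace $C$ of dimension $k$
has $\mu(C)=\mu(0)\prod_{i\le k}(1+a_i)$. As $\sqrt{1+a^2}/(1+a)$ is strictly
decreasing on $[0,1]$, Eq.\eqref{eq:collision} implies
\begin{equation}
\|\mu\|\le\frac{(1+a^2)^{n/2}}{(1+a)^{\dim C}}\,\mu(C),
\label{eq:heavy}
\end{equation}
with strict inequality if $C\ne0$.

One might hope that it suffices for $\mu$ to be a nonnegative combination of
indicator functions of subspaces, which would make it positive definite. This is not
so. Let $n=2k$ with $k$ even, view $V$ as a plane over $\mathbb F_{2^k}$, and choose
$N=2^{k/2}$ distinct lines $C_1,\dots,C_N$ in that plane. Put
$\mu=N^{-1}\sum_i1_{C_i}$, so that $\|\mu\|^2\ge2^{k/2}$. An $\F$-subspace $C$ of
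dimension $r$ meets all but at most one of the $C_i$ in dimension at most $r/2$. The
exceptional one contributes at most $2^{\min(r,k)-k/2}\le2^{r/2}$ to $\mu(C)$. Thus
$\mu(C)\le2\cdot2^{r/2}$, and Eq.\eqref{eq:heavy} with $a=\sqrt2-1$ would give
$2^{k/2}\le4\,(4-2\sqrt2)^{2k}$. This fails for large $k$, since
$(4-2\sqrt2)^2=1.372\ldots<\sqrt2$.

\section{Mixing and doubling}\label{sec:mixing}

Let $X_t$ be the continuous time random walk on $V$ that starts at $0$ and adds the
vector $v_j$ at rate $r_j$. The generators and the rates are arbitrary. On the
standard cube, with all rates equal to $\frac12\log(1/\epsilon)$, the probability
that $k$ given coordinates vanish at time $t$ is $((1+\epsilon^t)/2)^k$. A walk that
is ahead of the cube in all of its quotients at one time stays ahead forever.

\named{Comparison theorem}{let $0<\epsilon<1$. If
\begin{equation}
\Prob(X_t\in C)\le\left(\frac{1+\epsilon^t}2\right)^{\operatorname{codim}C}
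\quad\text{for all subspaces }C
\label{eq:walk}
\end{equation}
holds at $t=1$, then it holds for all $t\ge1$. Moreover,
$|2^n\Prob(X_t=x)-1|\le(1+\epsilon^t)^n-1$ for all $x\in V$ and $t\geq1$.}

Indeed, the Fourier transform of the law of $X_t$ is
$\mu_t(\eta)=\exp(-2t\sum_jr_j\,\eta(v_j))$, a ferromagnet over the dual space, and
$\mu_t(C^\perp)=|C^\perp|\,\Prob(X_t\in C)$. So Eq.\eqref{eq:walk} at $t=1$ is
Eq.\eqref{eq:hyp} with $a=\epsilon$, and the cooling inequality applies to the
restriction of $\mu$ to each $C^\perp$. The last assertion follows by Fourier
inversion.

Next, let $X$ and $X'$ be independent with law $\mu/\mu(V)$, where $\mu$ is a
ferromagnet, and put
\[
K=\frac{\Prob(X=0)}{\Prob(X+X'=0)}=\frac{\mu(0)\mu(V)}{\|\mu\|^2} .
\]
Then $\log K$ is the gain in min-entropy from $X$ to $X+X'$, so $K$ plays the role
of a doubling constant. For a subspace $C$ put
\[
\Delta(C)=\frac1{\Prob(X\in C)}\cdot\frac{|C|\,\Prob(X=0)}{\Prob(X\in C)} .
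\]
Both factors are at least $1$. The first measures how far $X$ is from being supported
on $C$, and the second how far it is from being uniform there.

\named{Doubling theorem}{for every ferromagnet there is a subspace $C$ with
\begin{equation}
\Delta(C)\le K^c,\qquad
c=\frac{\log\sqrt2}{\log\frac{1+\sqrt2}2}=1.841\ldots,
\label{eq:pfr}
\end{equation}
and in no dimension can the exponent be lowered.}

\begin{proof}
By the collision inequality, $\log K\ge\sum_ig(s_i)$, where $g(s)=s-\log(1+a^2)$ and
$a=e^s-1$. The function $g$ is concave by Eq.\eqref{eq:Fconvex}. It vanishes at $0$
and $\log2$, and takes the value $\log\frac{1+\sqrt2}2$ at the midpoint. Hence
$\min(s,\log2-s)\le c\,g(s)$. Let $C$ lie on the polygon, with dimension equal to the
number of slopes greater than $\frac12\log2$. Then
\[
\log\Delta(C)=\sum_i\min(s_i,\log2-s_i)\le c\log K .
\]
For the product measure with all activities $\sqrt2-1$ we have
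$\mu(C)\le|C|^{1/2}$ for every $C$. Therefore $\Delta(C)\ge2^{n/2}=K^c$ for every
$C$.
\end{proof}

\section{Summary and outlook}

Among all ferromagnets with a given canonical polygon, independent spins are extremal
for the mass at every lower temperature, Eq.\eqref{eq:cooling}, and for the collision
probability, Eq.\eqref{eq:collision}. In both proofs one coupling is moved in either
direction until it disappears or the measure splits. The inequality is then carried
back from the two ends, by a minimum principle in the first case and by convexity in
the second.

The pointwise square of a ferromagnet is again a ferromagnet, being the restriction
of $\mu\otimes\mu$ to the diagonal. Applying the collision inequality repeatedly to
all restrictions, we see that Eq.\eqref{eq:hyp} implies
$\sum_x(\mu(x)/\mu(0))^t\le(1+a^t)^n$ whenever $t$ is a power of $2$. We do not know
whether this holds for all real $t\ge1$ when $\pi$ is not injective.

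The main remaining question is the Euclidean one. The measures $\mu_L$ of the appendix
satisfy Eq.\eqref{eq:gks} \cite{RS2}, but we know of no parameter on which they depend
affinely, so the reduction principle is not available for them. Whether they satisfy
Eq.\eqref{eq:collision} is left open.

\appendix

\section{The reduction of the lattice problem}

For a discrete subset $A$ of Euclidean space write
$\rho(A)=\sum_{v\in A}e^{-\pi|v|^2}$. A lattice $L$ of rank $n$ defines a measure on
an $n$-dimensional space over $\F$, namely
\[
\mu_L(x)=\rho(x),\qquad x\in2^{-1/2}L\big/2^{1/2}L .
\]
It is maximal at the origin by Poisson summation. The substitution
$(v,v')\mapsto2^{-1/2}(v+v',v-v')$ gives the classical duplication formula
$\|\mu_L\|=\rho(L)$.

\named{Reduction to theta constants}{if Eq.\eqref{eq:collision} holds for $\mu_L$
for every lattice $L$, then $\rho(rL)\le\rho(r\Z^n)$ for all $r>0$ and all lattices
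$L$ of rank $n$ and covolume one whose sublattices have covolume at least one.}

\begin{proof}
Let $\lambda_1\le\dots\le\lambda_n$ be the slopes of the greatest convex function
below the points $(\operatorname{rank}M,\log\operatorname{covol}M)$, where $M$ runs
over the sublattices of $L$. Call $L$ semistable if they are all equal. The function
$\vartheta(\lambda)=\log\rho(e^\lambda\Z)$ is convex \cite{FS}. It suffices to show
that
\[
E(L)=\log\rho(L)-\sum_i\vartheta(\lambda_i)
\]
is never positive.

Suppose that $n$ is the least rank in which this fails. If $L$ has rank $n$ and is
not semistable, then its slopes are those of $M$ together with those of $L/M$, for a
suitable primitive sublattice $M$ of rank strictly between $0$ and $n$ \cite{St,Gr}.
Since $\rho(L)\le\rho(M)\rho(L/M)$, we get $E(L)\le0$. The semistable lattices of
covolume one form a compact set, on which $E(e^\lambda L)\to0$ uniformly as
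$\lambda\to\pm\infty$; for $\lambda\to-\infty$ this uses Poisson summation. Hence $E$
attains a maximum $E_*>0$ in rank $n$. Among the maximizers choose a lattice $L$ whose
common slope $\lambda$ is largest.

Put $h=\frac12\log2$. A subspace $C$ of dimension $k$ corresponds to a lattice $L_C$
with $e^hL\subseteq L_C\subseteq e^{-h}L$, and $\mu_L(C)=\rho(L_C)$. The slopes of
$L_C$ lie in $[\lambda-h,\lambda+h]$ and add up to $n\lambda+(n-2k)h$. By convexity,
\[
\log\mu_L(C)\le E_*+k\,\vartheta(\lambda-h)+(n-k)\,\vartheta(\lambda+h),
\]
and the inequality is strict for $C=0$ by the choice of $L$. Write
$\mu_{e^\lambda\Z}=(A,Aa)$, so that
\[
A=e^{\vartheta(\lambda+h)},\qquad A(1+a)=e^{\vartheta(\lambda-h)},\qquad
A\sqrt{1+a^2}=e^{\vartheta(\lambda)} .
\]
The preceding bound reads $\mu_L(C)\le e^{E_*}A^n(1+a)^k$. Insert it into
Eq.\eqref{eq:heavy}, which is strict for $C\ne0$. In either case we obtain
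\[
\rho(L)=\|\mu_L\|<e^{E_*+n\vartheta(\lambda)},
\]
contradicting $E(L)=E_*$.
\end{proof}

\end{document}
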